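\documentclass[aps,manuscript]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Optimal efficiency of finite-time measurements at any coupling and temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A measurement of finite duration competes with the noise that acts while it lasts. We study this competition for a $d$-level system, monitored at rate $\gamma$ by a Lindblad apparatus and coupled to a non-Markovian bosonic environment, with no weak-coupling approximation and at any temperature. We prove an explicit bound on the change of the populations and show that, for large $\gamma$, they obey a classical rate equation. Its error is uniform in time whenever the environmental correlations are integrable. For a qubit, we construct a reading whose error probability is $v^{2}/\gamma^{2}$, where $v^{2}$ is the variance of the transverse noise, instead of the error of order $t/\gamma$ found in the final populations. For transverse coupling we prove that no reading has a smaller leading term. Finally, for a degenerate qubit under phase damping, we give a necessary and sufficient condition for a finite-time measurement to protect the populations. It always holds at high temperature and can fail at low temperature.
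\end{abstract}

\maketitle

\section{Introduction}

In von Neumann's formulation of quantum mechanics \cite{vN}, the duration of a measurement plays no role. A real apparatus needs time to become correlated with the object it observes. If the apparatus has no memory, its action during this time is described by a Lindblad equation \cite{Lindblad}, which damps the coherences in the measured basis at a rate $\gamma$. Meanwhile the object also interacts with its environment, so the quantity being measured may change before it has been recorded.

Brasil, de Castro and Napolitano \cite{BCN11,BCN13} studied this problem for a qubit in an Ohmic bath. They judged a measurement by how close the populations remain to their initial values. From numerical solutions, mostly of a Redfield equation, they concluded in \cite{BCN13} that monitoring the qubit from $0$ to $t$ is generally more efficient than measuring it instantaneously at $t$, for both phase and amplitude damping. They left open the cases of more levels and of other spectral densities. Their work also raises three questions. Does the protection survive without the Redfield approximation? When does it fail? And how well can the initial value be recovered if the apparatus is read in the best possible way?

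The protection is a form of the Zeno effect \cite{MS}, and measurements are also known to accelerate decay \cite{KK,Facchi}. For spin-boson models the crossover has been studied perturbatively \cite{Chaudhry}, numerically \cite{He}, and for periodic measurements under pure dephasing \cite{CG}. Recent general criteria assume either a finite-dimensional Markovian generator \cite{Chen} or an evolution that restarts after each measurement \cite{Parfenyev}. Neither assumption holds for a bath that keeps its memory.

Among rigorous results, convergence to the Zeno limit at fixed time is known in great generality \cite{Burgarth,Becker,Salzmann}. The slow motion on times of order $\gamma$ has been derived for finite-dimensional Markovian systems \cite{Bauer,Popkov,Eternal,Carlen}. For bosonic baths there are bounds on dynamical decoupling \cite{Hahn}, a Zeno theorem for infinite coupling to the bath \cite{MM}, and error bounds for master equations, some of them uniform in time, whose small parameter is the coupling to the bath \cite{NR,Agerskov,Ikeuchi,Pei}. The optimal processing of a classical measurement record is known for a qubit with a fixed relaxation rate \cite{Gambetta,DAnjou,Bugu}, and there are quantum limits for distinguishing Markovian evolutions \cite{Molmer,Kiilerich}.

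In the present work the coupling to the environment is unbounded and of arbitrary strength, and the environment is never reset. We obtain four results:
\begin{enumerate}
\item a bound on the change of the populations, with explicit constants, for all $d$, $\gamma$ and $t$, Eq.~(\ref{R1});
\item a rate equation for strong measurements, with an error bound that covers the whole relaxation, Eq.~(\ref{R2});
\item the smallest error with which the initial state of a qubit can be read, Eqs.~(\ref{R3a})--(\ref{R3c});
\item the exact range of validity of the conclusion of \cite{BCN13} for a degenerate qubit under phase damping, decided by the sign of Eq.~(\ref{F}).
\end{enumerate}

The model and the basic estimates are set out in Sec.~II. The populations are treated in Sec.~III and the reading of the apparatus in Sec.~IV. Section~V applies the results to phase and amplitude damping, and Sec.~VI concludes. An appendix gives a prediction that could be tested with a tilted apparatus.

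Some ingredients are taken from earlier work. The qubit model is that of \cite{BCN13}. The link between random pulses and the Zeno effect is discussed in \cite{HBY}. The use of Wick's theorem to trade a field for an insertion in the system dynamics underlies \cite{TK,NR}. Equation~(\ref{exact}) is a continuous-time form of the sum over signs in \cite{BCN11,BCN13}. To our knowledge, the four results above are new.

\section{The Model of Finite-Time Measurement}

We take $\hbar=k_{B}=1$. The \emph{principal system} $S$ has $d$ levels and is measured in the basis $\{|n\rangle\}$. With $P_{n}=|n\rangle\langle n|$, we define the superoperators
\begin{equation}
\cP X=\sum_{n}P_{n}XP_{n},\qquad\cQ=1-\cP,
\end{equation}
which involve no trace over the environment. In the interaction picture of the environment, the joint state obeys
\begin{equation}
\frac{\dd\rho}{\dd t}=\cV(t)\rho-\gamma\cQ\rho,\qquad\cV(t)X=-i[H(t),X],\label{lind}
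\end{equation}
\begin{equation}
H(t)=H_{S}+\sum_{\alpha}A_{\alpha}B_{\alpha}(t).
\end{equation}
Here the $A_{\alpha}$ are finitely many Hermitian system operators. For a qubit, the last term of (\ref{lind}) is the Lindbladian of \cite{BCN13}, with Lindblad operator $\lambda\sigma$, where $\sigma$ is the measured Pauli matrix and $\gamma=2\lambda^{2}$. We write $\cU(t,s)$ for the propagator of (\ref{lind}) and $p_{n}(t)=\Tr[P_{n}\rho(t)]$ for the populations.

The \emph{environment} consists of free bosonic fields $B_{\alpha}(t)=a(f_{\alpha}(t))+a^{\dagger}(f_{\alpha}(t))$, with $[a(f),a^{\dagger}(g)]=\langle f,g\rangle$, on a Fock space with vacuum $\Omega$. The initial state is $\rho_{S}(0)\otimes|\Omega\rangle\langle\Omega|$. This includes thermal states, through the usual doubling of the modes \cite{AW}. The fields are stationary, with
\begin{equation}
C_{\alpha\beta}(t-s)=\langle f_{\alpha}(t),f_{\beta}(s)\rangle,\qquad[B_{\alpha}(t),B_{\beta}(s)]=i\chi_{\alpha\beta}(t-s),
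\end{equation}
where $\chi_{\alpha\beta}=2\,\mathrm{Im}\,C_{\alpha\beta}$. We make two assumptions throughout:
\begin{enumerate}
\item each $f_{\alpha}(t)$ is Lipschitz in norm, that is, the noise spectrum has a finite second moment;
\item each response function $\chi_{\alpha\beta}$ is integrable.
\end{enumerate}
We set $c(t)=\max|C_{\alpha\beta}(t)|$, $\bar{\chi}(t)=\max|\chi_{\alpha\beta}(t)|$, $\ell(t)=\min(1,t/\gamma)$, and
\begin{equation}
\Lambda(t)=1+\int_{0}^{t}c(u)\,\dd u,\qquad\delta(\gamma)=\int_{0}^{\infty}\bar{\chi}(u)\ell(u)\,\dd u.
\end{equation}
By dominated convergence, $\delta(\gamma)\to0$ as $\gamma\to\infty$. The coupling is called \emph{transverse} if $\langle n|A_{\alpha}|n\rangle=0$ for all $n$ and $\alpha$.

Constants denoted by $K$, or implied by $O(\cdot)$, may depend on $H_{S}$, $A_{\alpha}$ and $C_{\alpha\beta}$. They never depend on times, on $\gamma$, or on the initial state. Estimates written in this way refer to $\gamma\geq5$ in a fixed unit of time.

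The fields are unbounded, but a product of $k$ of them applied to a normalized $m$-particle vector has norm at most $K^{k}\sqrt{(m+k)!/m!}$. Hence the Dyson series converge absolutely, at all times, on vectors for which all exponential moments of the particle number are finite. This domain is preserved by the evolution and by the fields, and all our manipulations take place on it.

To control the fields at long times, let $Z=\sum_{n}e^{2\pi in/d}P_{n}$, so that $\cP X=d^{-1}\sum_{j=1}^{d}Z^{j}XZ^{-j}$. Since $-\gamma\cQ=\gamma(\cP-1)$,
\begin{equation}
\cU(t,s)X=\EE\left[U(t,s)XU(t,s)^{\dagger}\right].\label{kicks}
\end{equation}
Here $U$ is the unitary evolution generated by $H$, interrupted at Poisson times of rate $\gamma$ by \emph{kicks} $Z^{j}$ with $j$ uniformly random, and $\EE$ is the average over the kicks. The kicks commute with the fields, and $[B_{\alpha}(r),-iH(u)]=\sum_{\beta}\chi_{\alpha\beta}(r-u)A_{\beta}$. Therefore
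\begin{equation}
B_{\alpha}(r)U(t,s)=U(t,s)B_{\alpha}(r)+\sum_{\beta}\int_{s}^{t}\dd u\,\chi_{\alpha\beta}(r-u)\,U(t,u)A_{\beta}U(u,s).\label{pull}
\end{equation}

We call a \emph{chain} any operator obtained from $X\otimes|\Omega\rangle\langle\Omega|$, with $\|X\|_{1}\leq1$, by finitely many operations of three kinds: propagation over time intervals that do not overlap, multiplication on either side by a system operator, and multiplication on either side by a field $B_{\alpha}(r)$. By (\ref{kicks}), a chain is an average of operators $|\phi\rangle\langle\phi'|$. Suppose that $\phi$ contains $k$ fields and the system operators $M_{1},M_{2},\dots$. We move the fields next to $\Omega$, one at a time, using (\ref{pull}). Each field either arrives there or is replaced by an integral of total weight at most $\mu=\max_{\alpha}\sum_{\beta}\|A_{\beta}\|\int_{-\infty}^{\infty}|\chi_{\alpha\beta}|$. Wick's theorem bounds the fields that arrive, and we find
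\begin{equation}
\|\phi\|\leq\prod_{i}\|M_{i}\|\;\sum_{j=0}^{k}\binom{k}{j}\mu^{k-j}\left[(2j-1)!!\,c(0)^{j}\right]^{1/2}.\label{chain}
\end{equation}
The same holds for $\phi'$. Thus a chain with a fixed number of factors has trace norm $O(\prod_{i}\|M_{i}\|)$, \emph{however long its time intervals are}. The superoperators $\cP$, $\cQ$ and $\cV$ are finite sums of allowed operations, so they may appear in chains.

Duhamel's formula gives two further identities:
\begin{align}
\cQ\,\cU(t,s)&=e^{-\gamma(t-s)}\cQ+\int_{s}^{t}\dd r\,e^{-\gamma(t-r)}\cQ\cV(r)\,\cU(r,s),\label{D1}\\
\cU(t,s)\cQ&=e^{-\gamma(t-s)}\cQ+\int_{s}^{t}\dd r\,e^{-\gamma(r-s)}\cU(t,r)\cV(r)\cQ.\label{D2}
\end{align}
When they are substituted in a chain, the integrands are again chains. Hence, inside any chain,
\begin{equation}
\cQ\,\cU(t,s)=e^{-\gamma(t-s)}\cQ+O(1/\gamma),\qquad\cU(t,s)\cQ=e^{-\gamma(t-s)}\cQ+O(1/\gamma).\label{rule}
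\end{equation}
In particular, $\cQ\,\cU\cP$ and $\cP\cU\cQ$ are $O(1/\gamma)$.

Lastly, $[P_{n},H]$ has no diagonal blocks, so
\begin{equation}
\Tr[P_{n}\cV(t)X]=\Tr[P_{n}\cV(t)\cQ X].\label{offd}
\end{equation}
For a chain $Y$ that ends at time $s$, the $t$-derivative of $\Tr[P_{n}\cU(t,s)\cP Y]$ is therefore $\Tr[P_{n}\cV(t)\cQ\,\cU(t,s)\cP Y]=O(1/\gamma)$. Since the quantity itself is bounded,
\begin{equation}
\Tr[P_{n}\cU(t,s)\cP Y]=\Tr[P_{n}Y]+O(\ell(t-s)).\label{slow}
\end{equation}
As in (\ref{chain}), the errors in (\ref{rule}) and (\ref{slow}) are proportional to the norms of the system operators in the chain.

\section{Evolution of the populations}

We first derive a bound that holds for every $\gamma$, and then the law that the populations follow when $\gamma$ is large. Both start from an exact equation. If $P$ is any sum of distinct $P_{n}$, Eqs.~(\ref{offd}) and (\ref{D1}) give
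\begin{equation}
\frac{\dd}{\dd t}\Tr[P\rho(t)]=e^{-\gamma t}\Tr[P\cV(t)\rho(0)]+\int_{0}^{t}\dd s\,e^{-\gamma(t-s)}\Tr[P\cV(t)\cV(s)\rho(s)].\label{pdot}
\end{equation}

\subsection{A bound for any measurement strength}

The fields have zero mean, so the first trace in (\ref{pdot}) equals $-i\Tr([P,H_{S}]\rho_{S}(0))$. It vanishes if $\rho_{S}(0)$ is diagonal. In general its modulus is at most $\|H_{S}\|$, because $\|[P,A]\|\leq\|A\|$ for any projector $P$.

The state $\rho(s)$ is an average of projectors on unit vectors $\phi=U(s,0)(\psi\otimes\Omega)$. For $r\geq s$, Eq.~(\ref{pull}) shows that both $\|H(r)\phi\|$ and $\|[P,H(r)]\phi\|$ are at most
\begin{equation}
h=\|H_{S}\|+\sum_{\alpha}\|A_{\alpha}\|\Big(\sqrt{C_{\alpha\alpha}(0)}+\sum_{\beta}\|A_{\beta}\|\int_{0}^{\infty}|\chi_{\alpha\beta}|\Big).\label{h}
\end{equation}
The second trace in (\ref{pdot}) is the average of $-\langle\phi|[[P,H(t)],H(s)]|\phi\rangle$. By the Cauchy-Schwarz inequality, its modulus is at most $2h^{2}$. We integrate (\ref{pdot}) and let $P$ project on the levels whose populations have increased.

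\textbf{Result 1.} \emph{For all $\gamma>0$, all $t\geq0$ and every initial state,}
\begin{equation}
\frac{1}{2}\sum_{n}|p_{n}(t)-p_{n}(0)|\leq\frac{2h^{2}}{\gamma^{2}}\left(\gamma t-1+e^{-\gamma t}\right)+\frac{\|H_{S}\|}{\gamma}.\label{R1}
\end{equation}
\emph{If $\rho_{S}(0)$ is diagonal, the last term is absent, and for $\gamma=0$ the bound is then $h^{2}t^{2}$.}

Suppose that, without monitoring, the left side of (\ref{R1}) equals $\epsilon_{0}>0$ at time $t$. The finite-time measurement is then more efficient than the instantaneous one, in the sense of \cite{BCN13}, as soon as $\gamma>(2h^{2}t+\|H_{S}\|)/\epsilon_{0}$.

\subsection{The rate equation}

By (\ref{rule}), the off-diagonal part of $\rho_{S}(0)$ contributes $O(1/\gamma)$ to the populations at all times. We may therefore take $\rho(0)=\cP\rho(0)$. Then $\dd p_{n}/\dd t=O(1/\gamma)$, and replacing $\rho(s)$ by $\cP\rho(s)$ changes (\ref{pdot}) by $O(\gamma^{-2})$. In terms of the environment operators $H_{mn}=\langle m|H|n\rangle$ and $\rho_{n}=\langle n|\rho|n\rangle$, expanding the double commutator gives
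\begin{equation}
\frac{\dd p_{n}}{\dd t}=\sum_{m\neq n}\int_{0}^{t}\dd s\,e^{-\gamma(t-s)}\left[I_{nm}(t,s)-I_{mn}(t,s)\right]+O(\gamma^{-2}),\label{flow}
\end{equation}
\begin{equation}
I_{mn}(t,s)=2\,\mathrm{Re}\,\Tr\left[H_{nm}(t)H_{mn}(s)\rho_{n}(s)\right].\label{I}
\end{equation}

We need the first two moments of the fields in $\rho_{n}(s)$. To find them, we expand $\rho(s)$ in its Dyson series and apply Wick's theorem. Contracting $B_{\alpha}(r)$ with the vertex at time $u$ replaces that vertex by $\cK_{\alpha}(r-u)$, where
\begin{equation}
\cK_{\alpha}(\tau)X=-i\sum_{\beta}\left[C_{\alpha\beta}(\tau)A_{\beta}X-C_{\alpha\beta}(\tau)^{*}XA_{\beta}\right].
\end{equation}
Summing the remaining vertices, we obtain the exact identities
\begin{equation}
\Tr[B_{\alpha}(r)\rho_{n}(s)]=\int_{0}^{s}\dd u\,\Tr\left[P_{n}\cU(s,u)\cK_{\alpha}(r-u)\rho(u)\right],\label{W1}
\end{equation}
\begin{align}
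&\Tr[B_{\alpha}(t)B_{\beta}(s)\rho_{n}(s)]=C_{\alpha\beta}(t-s)\,p_{n}(s)\nonumber\\
&\quad+\int_{0}^{s}\dd u\int_{0}^{u}\dd u'\,\Tr\left[P_{n}\cU(s,u)\cK_{\alpha}(t-u)\,\cU(u,u')\cK_{\beta}(s-u')\rho(u')\right]\nonumber\\
&\quad+\int_{0}^{s}\dd u\int_{0}^{u}\dd u'\,\Tr\left[P_{n}\cU(s,u)\cK_{\beta}(s-u)\,\cU(u,u')\cK_{\alpha}(t-u')\rho(u')\right].\label{W2}
\end{align}
We use (\ref{W1}) with $r=s$ and $r=t$. In each insertion we write $\cK=\cP\cK\cP+\cQ\cK\cP+\cK\cQ$.

A term that contains a $\cQ$ has it next to a propagator. If this is the earliest or the latest propagator, there is a $\cP$ on its other side, because $\rho(0)=\cP\rho(0)$ and $\Tr[P_{n}X]=\Tr[P_{n}\cP X]$. By (\ref{rule}) we then gain a factor $1/\gamma$. If it is the middle propagator of (\ref{W2}), we gain a factor $e^{-\gamma(u-u')}+1/\gamma$. Each insertion is $O(c)$, and $c$ is bounded. After integration, all these terms together are $O(\Lambda(t)^{2}/\gamma)$.

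The remaining terms contain only
\begin{equation}
\cP\cK_{\alpha}(\tau)\cP X=\sum_{n}\kappa_{\alpha}^{n}(\tau)P_{n}XP_{n},\qquad\kappa_{\alpha}^{n}(\tau)=\sum_{\beta}\chi_{\alpha\beta}(\tau)\langle n|A_{\beta}|n\rangle.
\end{equation}
These insertions are $O(\bar{\chi})$, and they vanish for transverse coupling. We remove the propagators with (\ref{slow}), starting from the latest, and use $p_{n}(u)=p_{n}(s)+O(\ell(s-u))$. The integrand of (\ref{W1}) becomes
\[
\kappa_{\alpha}^{n}(r-u)\,p_{n}(s)+O\big(\bar{\chi}(r-u)\,\ell(s-u)\big).
\]
The first integrand of (\ref{W2}) becomes
\[
\kappa_{\alpha}^{n}(t-u)\,\kappa_{\beta}^{n}(s-u')\,p_{n}(s)+O\big(\bar{\chi}(t-u)\,\bar{\chi}(s-u')\,\ell(s-u')\big),
\]
and the second is analogous. Since $\ell$ is nondecreasing and $\bar{\chi}$ is integrable, these errors integrate to $O(\delta)$. The two triangles in (\ref{W2}) combine into a square, on which the main term factorizes. Each factor has the form
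\begin{equation}
\int_{0}^{s}\kappa_{\alpha}^{n}(r-u)\,\dd u=\bar{B}_{\alpha}^{n}+O\big(t-s+\zeta(t)\big),\qquad\bar{B}_{\alpha}^{n}\equiv\int_{0}^{\infty}\kappa_{\alpha}^{n}(u)\,\dd u,\label{shift}
\end{equation}
where $\zeta(t)=\int_{t}^{\infty}\bar{\chi}$. The number $\bar{B}_{\alpha}^{n}$ is the displacement that the field acquires while the system is held in level $n$.

For $m\neq n$, we now define the rate from $n$ to $m$,
\begin{equation}
W_{mn}=\frac{2}{\gamma}\Big\|\Big(H_{mn}(0)+\sum_{\alpha}\langle m|A_{\alpha}|n\rangle\bar{B}_{\alpha}^{n}\Big)\Omega\Big\|^{2},\label{rates}
\end{equation}
and set $W_{nn}=-\sum_{m\neq n}W_{mn}$. As $C_{\alpha\beta}$ is Lipschitz, the moments just found give
\[
I_{mn}(t,s)=\gamma W_{mn}\,p_{n}(t)+O\big(\Lambda(t)^{2}/\gamma+\delta+\zeta(t)+t-s\big).
\]
Substituting in (\ref{flow}), we arrive at
\begin{equation}
\frac{\dd p}{\dd t}=Wp+R(t),\qquad\|R(t)\|_{1}\leq\frac{K}{\gamma}\left[\frac{\Lambda(t)^{2}}{\gamma}+\delta+\zeta(t)+e^{-\gamma t}\right].\label{resid}
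\end{equation}
The terms $\delta$ and $\zeta$ are absent for transverse coupling.

The matrix $\gamma W$ is a Markov generator that does not depend on $\gamma$. Suppose that it has a single stationary distribution. The components of $R$ add up to zero, so $\|e^{W\tau}R\|_{1}\leq Ke^{-w\tau/\gamma}\|R\|_{1}$ for a fixed $w>0$. We integrate (\ref{resid}) with this estimate, noting that
\[
\int_{0}^{t}e^{-w(t-s)/\gamma}\zeta(s)\,\dd s\leq\int_{0}^{\infty}\bar{\chi}(u)\min(u,\gamma/w)\,\dd u\leq K\gamma\delta.
\]

\textbf{Result 2.} \emph{If the rates (\ref{rates}) have a single stationary distribution, then, for every initial state and all $t\geq0$,}
\begin{equation}
\left\|p(t)-e^{Wt}p(0)\right\|_{1}\leq K\left[\frac{\Lambda(t)^{2}}{\gamma}+\delta(\gamma)\right].\label{R2}
\end{equation}
\emph{The term $\delta$ is absent for transverse coupling. If the correlation functions are integrable, the bound is uniform in time.}

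For a qubit, the hypothesis only requires that the two rates are not both zero. Equation~(\ref{resid}) also shows that the factor $2$ in (\ref{R1}) cannot be lowered: with no environment, $H_{S}=h\sigma_{z}$ and a measurement of $\sigma_{x}$, the rate is $2h^{2}/\gamma$.

\section{Reading of the apparatus}

The final populations take no account of what the apparatus has already recorded. We now suppose that the system starts in one of the measured levels, and ask for the probability $\epsilon_{n}$ of misidentifying the initial level $n$.

Let $M$ denote all the degrees of freedom of the apparatus that are traced out in (\ref{lind}). A \emph{reading} is any generalized measurement on $M$, or on $S$ and $M$ together. The environment is not accessible. Two isometric dilations of the same channel differ by a partial isometry on the auxiliary space \cite{Stinespring}, so the attainable errors do not depend on which dilation of $\cU(t,0)$ is used.

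\subsection{Reading the first outcome}

The generator $\gamma(\cP-1)$ also describes projective measurements at Poisson times of rate $\gamma$. We may keep only the first outcome, and measure the system at $t$ if there has been none. Before that outcome the evolution is unmonitored. Let $\epsilon_{n}^{(0)}(s)$ be the error of an instantaneous measurement at time $s$. By Result 1, $\epsilon_{n}^{(0)}(s)\leq h^{2}s^{2}$, so for any $d$ and $t$,
\begin{equation}
\epsilon_{n}=\int_{0}^{\infty}\gamma e^{-\gamma s}\,\epsilon_{n}^{(0)}\big(\min(s,t)\big)\,\dd s\leq\frac{2h^{2}}{\gamma^{2}}.\label{first}
\end{equation}

From here on we consider a qubit, with $\sigma|\pm\rangle=\pm|\pm\rangle$. We write $H_{mn}$ for $H_{mn}(0)$ and define
\begin{equation}
\Delta=\langle-|H_{S}|+\rangle,\qquad f_{\pm}=\sum_{\alpha}\langle\mp|A_{\alpha}|\pm\rangle f_{\alpha}(0),\qquad v_{\pm}=\|f_{\pm}\|,
\end{equation}
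so that $\|H_{\mp\pm}\Omega\|^{2}=v_{\pm}^{2}+|\Delta|^{2}$. Since $\epsilon_{\pm}^{(0)}(s)=(v_{\pm}^{2}+|\Delta|^{2})s^{2}+O(s^{3})$, the leading term of (\ref{first}) at fixed $t$ is $2(v_{\pm}^{2}+|\Delta|^{2})/\gamma^{2}$. We show next that the factor $2$ and the term $|\Delta|^{2}$ can both be removed.

\subsection{The optimal reading}

We use the dilation provided by (\ref{kicks}). The space of $M$ consists of the square-integrable functions of the kicks, with $\langle x,y\rangle=\EE[x^{*}y]$. The total state $\Psi_{\pm}$ is the function $U(t,0)|\pm\rangle\Omega$.

For a qubit, the nontrivial kicks can be taken equal to $\sigma$, and they occur at rate $\gamma/2$. Let $q(s)=\pm1$ be the parity of their number up to time $s$. For $s\leq s'\leq t$,
\begin{equation}
\EE\,q(s)=e^{-\gamma s},\quad\EE\,q(s)q(s')=e^{-\gamma(s'-s)},\quad\EE\,q(s)q(s')q(t)=e^{-\gamma s-\gamma(t-s')}.\label{tele}
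\end{equation}
Moving all kicks to the left, $U(t,0)$ becomes $\sigma^{(1-q(t))/2}$ times the evolution generated by $\cP H(s)+q(s)\cQ H(s)$.

We fix
\begin{equation}
L=2\ln\gamma,\qquad t_{0}=L/\gamma,\qquad\theta=e^{-L}=\gamma^{-2},
\end{equation}
and introduce four vectors of $M$:
\begin{equation}
e_{+}=1,\qquad e_{-}=q(t_{0}),\qquad y_{\pm}=e_{\mp}\Big(\gamma\int_{0}^{t_{0}}q(s)\,\dd s-1\Big).
\end{equation}
At time $t_{0}$, the terms of the Dyson series beyond first order have total norm $O(t_{0}^{2})$. So does the change caused by replacing $H(s)$ by $H(0)$ in the first-order term. Hence
\begin{equation}
\Psi_{\pm}=|\pm\rangle(1-it_{0}H_{\pm\pm})\Omega\otimes e_{\pm}-\frac{i}{\gamma}|\mp\rangle H_{\mp\pm}\Omega\otimes(e_{\mp}+y_{\pm})+O(t_{0}^{2}).\label{Psi}
\end{equation}
From (\ref{tele}), the scalar products are
\begin{gather}
\|e_{\pm}\|^{2}=1,\qquad\langle e_{\pm},y_{\pm}\rangle=1-2\theta,\qquad\|y_{\pm}\|^{2}=2L-3+4\theta,\\
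\langle e_{+},e_{-}\rangle=\theta,\qquad\langle e_{\mp},y_{\pm}\rangle=-\theta,\qquad\langle y_{+},y_{-}\rangle=(1-2L)\theta.
\end{gather}

Let $\Pi$ be the projector on the plane spanned by $e_{+}$ and $y_{+}$. We report $+$ for the outcome $\Pi$, and $-$ otherwise. Since $L\geq3$, the Gram matrix of $e_{+}$ and $y_{+}$ has smallest eigenvalue at least $2-\sqrt{2}$. It follows that $\|\Pi e_{-}\|=O(\theta)$ and $\|\Pi y_{-}\|=O(L\theta)$. The parts of (\ref{Psi}) that give the wrong answer are therefore
\begin{align}
(1-\Pi)\Psi_{+}&=-\frac{i}{\gamma}|-\rangle H_{-+}\Omega\otimes e_{-}+O(t_{0}^{2}),\nonumber\\
\Pi\Psi_{-}&=-\frac{i}{\gamma}|+\rangle H_{+-}\Omega\otimes e_{+}+O(t_{0}^{2}).\label{wrong}
\end{align}
Their squared norms are the errors $\epsilon_{\pm}$. The projector $\Pi$ acts only on the record of $[0,t_{0}]$, which the later evolution does not touch. The same errors are thus obtained for every duration $t\geq t_{0}$.

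If the system is also available at time $t_{0}$, the coherent part of the error can be undone. The vectors $\xi_{\pm}=|\pm\rangle\otimes e_{\pm}$ are orthonormal. Before measuring $\Pi$ we apply the unitary
\[
\exp\left[\frac{i}{\gamma}\big(\Delta|\xi_{-}\rangle\langle\xi_{+}|+\Delta^{*}|\xi_{+}\rangle\langle\xi_{-}|\big)\right].
\]
Because $\Psi_{\pm}=\xi_{\pm}\otimes\Omega+O(t_{0})$, its effect on (\ref{wrong}), up to $O(t_{0}^{2})$, is to replace $H_{-+}$ by $H_{-+}-\Delta$ and $H_{+-}$ by $H_{+-}-\Delta^{*}$. The two norms become $v_{\pm}/\gamma+O(t_{0}^{2})$.

\subsection{A limit on all readings}

Consider now any duration $t\geq t_{0}$ and any reading. Let $E$, with $0\leq E\leq1$, be the operator on $S$ and $M$ associated with the answer $+$. The annihilation operator $a=a(f_{+})$ acts on the environment, so it commutes with $E$. Inserting $1=E+(1-E)$, and using $E^{2}\leq E$ and $(1-E)^{2}\leq1-E$, we find
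\begin{equation}
|\langle\Psi_{-}|a|\Psi_{+}\rangle|\leq\sqrt{\epsilon_{-}}\,\|a\Psi_{+}\|+\sqrt{\epsilon_{+}}\,\|a^{\dagger}\Psi_{-}\|.\label{witness}
\end{equation}
This is a form of the trade-off between information and coherence: if the environment retains some coherence between the two alternatives, the rest cannot distinguish them perfectly. The commutation relation gives $\|a^{\dagger}\Psi_{-}\|\leq v_{+}+\|a\Psi_{-}\|$.

To estimate the terms of (\ref{witness}), define the system operator
\begin{equation}
D(s)=[a,H(s)]=\sum_{\alpha}\langle f_{+},f_{\alpha}(s)\rangle A_{\alpha}.
\end{equation}
It is Lipschitz, with $\|D(s)\|=O(c(s))$ and $\langle-|D(0)|+\rangle=v_{+}^{2}$. Since $a\Omega=0$,
\begin{equation}
a\Psi_{\pm}=-i\int_{0}^{t}\dd s\,U(t,s)D(s)U(s,0)|\pm\rangle\Omega.
\end{equation}
Let $X_{0}=|+\rangle\langle-|\otimes|\Omega\rangle\langle\Omega|$, and let $\rho^{\pm}$ be the solution of (\ref{lind}) that starts from $|\pm\rangle$. Then
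\begin{align}
\langle\Psi_{-}|a|\Psi_{+}\rangle&=-i\int_{0}^{t}\dd s\,\Tr[D(s)\,\cU(s,0)X_{0}],\label{ov}\\
\|a\Psi_{\pm}\|^{2}&=2\,\mathrm{Re}\int_{0}^{t}\dd s\int_{0}^{s}\dd s'\,\Tr\left[D(s)^{\dagger}\,\cU(s,s')\big(D(s')\rho^{\pm}(s')\big)\right].\label{nrm}
\end{align}

For any coupling, (\ref{rule}) gives $\cU(s,0)X_{0}=e^{-\gamma s}X_{0}+O(1/\gamma)$. The first term contributes $-iv_{+}^{2}/\gamma+O(\gamma^{-2})$ to (\ref{ov}). Hence
\begin{equation}
\langle\Psi_{-}|a|\Psi_{+}\rangle=-\frac{iv_{+}^{2}}{\gamma}+O\left(\frac{x}{\gamma}\right),\qquad\|a\Psi_{\pm}\|=O(x),\label{both}
\end{equation}
with $x=t$.

For transverse coupling, $D(s)$ is off-diagonal, so a $\cQ$ may be inserted to the left of the propagators displayed in (\ref{ov}) and (\ref{nrm}). In (\ref{ov}) we use (\ref{D1}) and then apply (\ref{rule}) to its integrand, which gives
\[
\cQ\,\cU(s,0)X_{0}=e^{-\gamma s}X_{0}+O\left(se^{-\gamma s}+\gamma^{-2}\right).
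\]
The error in (\ref{ov}) is then $O(\Lambda(t)/\gamma^{2})$. In (\ref{nrm}), the integrand is at most $Kc(s)c(s')[e^{-\gamma(s-s')}+1/\gamma]$, so $\|a\Psi_{\pm}\|^{2}=O(\Lambda(t)^{2}/\gamma)$. Thus (\ref{both}) also holds with $x=\Lambda(t)/\sqrt{\gamma}$.

We substitute (\ref{both}) in (\ref{witness}) and add the inequality with $+$ and $-$ exchanged. With $V^{2}=v_{+}^{2}+v_{-}^{2}$, the Cauchy-Schwarz inequality yields
\[
\frac{V^{2}-Kx}{\gamma}\leq(V+Kx)\sqrt{\epsilon_{+}+\epsilon_{-}}.
\]
Together with the preceding subsection, this proves the following.

\textbf{Result 3.} \emph{Consider a qubit, and let $t_{0}=2\gamma^{-1}\ln\gamma$. There is a reading of the apparatus alone, independent of $H$, such that for every $t\geq t_{0}$}
\begin{equation}
\epsilon_{\pm}=\frac{v_{\pm}^{2}+|\Delta|^{2}}{\gamma^{2}}+O\left(\frac{\ln^{2}\gamma}{\gamma^{3}}\right).\label{R3a}
\end{equation}
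\emph{There is a joint reading of system and apparatus at $t=t_{0}$ with}
\begin{equation}
\epsilon_{\pm}=\frac{v_{\pm}^{2}}{\gamma^{2}}+O\left(\frac{\ln^{2}\gamma}{\gamma^{3}}\right).\label{R3b}
\end{equation}
\emph{Every reading at a time $t\geq t_{0}$ satisfies}
\begin{equation}
\epsilon_{+}+\epsilon_{-}\geq\frac{v_{+}^{2}+v_{-}^{2}}{\gamma^{2}}\,(1-Kx),\label{R3c}
\end{equation}
\emph{with $x=t$ for any coupling, and with $x=\Lambda(t)/\sqrt{\gamma}$ for transverse coupling.}

For transverse coupling with integrable correlations, the leading term of (\ref{R3b}) is therefore optimal among all readings and all durations $t\geq t_{0}$. If $\Delta=0$, it is reached by reading the apparatus alone. Such a reading gains nothing from a duration shorter than $t_{0}$, since it could equally be performed at $t_{0}$.

\section{Results and Analysis}

We now apply these results to the cases studied in \cite{BCN13}, where $H_{S}=\omega_{0}\sigma_{z}$ and the spectral density is $J(\omega)=\eta\omega e^{-\omega/\omega_{c}}$. Besides the cutoff $\omega_{c}$, the parameters are:
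\begin{itemize}
\item $\gamma=2\lambda^{2}$, the measurement rate;
\item $\eta>0$, the coupling to the environment, which need not be small;
\item $\omega_{0}$, the frequency of the system;
\item $T\geq0$, the temperature.
\end{itemize}
Let $b(t)=\sum_{k}g_{k}b_{k}e^{-i\omega_{k}t}$ be the collective annihilation operator of the bath. We define
\begin{equation}
N_{T}=\int_{0}^{\infty}\frac{J(\omega)\,\dd\omega}{e^{\omega/T}-1},\qquad N=\eta\omega_{c}^{2}+2N_{T}\leq\eta\omega_{c}(\omega_{c}+2T),
\end{equation}
so that $\langle b^{\dagger}b\rangle=N_{T}$ and $\langle bb^{\dagger}\rangle=N-N_{T}$. The commutator is
\begin{equation}
G(t)=[b(t),b^{\dagger}(0)]=\frac{\eta\omega_{c}^{2}}{(1+i\omega_{c}t)^{2}},
\end{equation}
and it satisfies $\int_{0}^{\infty}|\mathrm{Re}\,G|=\int_{0}^{\infty}|\mathrm{Im}\,G|=\eta\omega_{c}$ and $\int_{0}^{\infty}G=-i\eta\omega_{c}$. The response functions below are multiples of $\mathrm{Re}\,G$ and $\mathrm{Im}\,G$, and the spectrum has an exponential cutoff. Both assumptions of Sec.~II therefore hold.

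\subsection{Phase-damping}

Here there is a single coupling, $A=\sigma_{z}$ and $B=b+b^{\dagger}$, with $\chi=2\,\mathrm{Im}\,G$. The constant in Result 1 is
\begin{equation}
h=|\omega_{0}|+\sqrt{N}+2\eta\omega_{c}.\label{hOhm}
\end{equation}
We write $\mathrm{Re}\,C=\eta\nu$ and $\mathcal{S}(\omega)=\omega e^{-\omega/\omega_{c}}\coth(\omega/2T)$. Two integrations by parts give
\begin{equation}
\nu(t)=\int_{0}^{\infty}\mathcal{S}(\omega)\cos\omega t\,\dd\omega=\frac{1}{t^{2}}\int_{0}^{\infty}\mathcal{S}''(\omega)(1-\cos\omega t)\,\dd\omega.\label{nu}
\end{equation}
Hence $C$ is integrable and $\Lambda$ is bounded at every temperature.

\subsubsection{The z-component measurement}

The measured observable commutes with $H$. The populations are constant, as already noted in \cite{BCN13}, and $v_{\pm}=\Delta=0$.

\subsubsection{The x-component measurement}

The coupling is transverse, with $v_{\pm}^{2}=N$ and $|\Delta|=|\omega_{0}|$. Result 2 gives, uniformly in $t$,
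\begin{equation}
\langle\sigma_{x}\rangle(t)=\langle\sigma_{x}\rangle(0)\,e^{-4(\omega_{0}^{2}+N)t/\gamma}+O(1/\gamma).
\end{equation}
By (\ref{resid}), at fixed $t$ the final population misidentifies an initial eigenstate with probability $2(\omega_{0}^{2}+N)t/\gamma$, to leading order. The reading (\ref{R3a}) lowers this by the factor $2\gamma t$. The smallest possible mean error $(\epsilon_{+}+\epsilon_{-})/2$ is asymptotically $N/\gamma^{2}=N/(4\lambda^{4})$.

For $\omega_{0}=0$, the comparison with the instantaneous measurement can be settled for every $\gamma$. Once the kicks are moved to the left, the Hamiltonian is $q(s)\sigma_{z}B(s)$. Its commutators at different times are numbers, so it generates $\exp(-i\sigma_{z}\int qB)$ up to a phase. The Gaussian average, familiar from the theory of pulse sequences \cite{Cywinski}, gives $\langle\sigma_{x}\rangle(t)=m_{\gamma}(t)\langle\sigma_{x}\rangle(0)$, with
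\begin{equation}
m_{\gamma}(t)=\EE\,e^{-\eta\Gamma[q]},\qquad\Gamma[q]=2\int_{0}^{t}\!\!\int_{0}^{t}q(s)q(s')\,\nu(s-s')\,\dd s\,\dd s'.\label{exact}
\end{equation}
Without monitoring, $m_{0}=e^{-\eta\Gamma[1]}$. Jensen's inequality and (\ref{tele}) yield
\begin{equation}
m_{\gamma}(t)\geq\exp\left[-4\eta\int_{0}^{t}(t-u)\,e^{-\gamma u}\nu(u)\,\dd u\right].
\end{equation}
The right side is the solution of the master equation of \cite{BCN13} for $\omega_{0}=0$. That approximation is thus a rigorous lower bound at every coupling.

Now fix $\gamma,t>0$ and consider
\[
\Phi(\eta)=\ln\frac{m_{\gamma}}{m_{0}}=\ln\EE\,e^{\eta(\Gamma[1]-\Gamma[q])}.
\]
The bounded random variable $\Gamma[1]-\Gamma[q]$ vanishes when there are no kicks. It is also positive with positive probability. Indeed, $\Gamma[1]>0$, while $\Gamma[q]$ tends to zero for increasingly many equally spaced kicks and is continuous in the kick times. Hence $\Phi$ is strictly convex, $\Phi(0)=0$, and $\Phi\to\infty$ as $\eta\to\infty$. Its sign is decided by its initial slope,
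\begin{equation}
F=\Phi'(0)=4\int_{0}^{t}(t-u)\left(1-e^{-\gamma u}\right)\nu(u)\,\dd u.\label{F}
\end{equation}

At high temperature $F$ cannot be negative. With $z=\omega/2T$, $k=2T/\omega_{c}$ and $g(z)=z\coth z$, the function $\mathcal{S}''$ is a positive multiple of $g''-2kg'+k^{2}g$. We have $g\geq1$, $g''=2(g-1)/\sinh^{2}z\geq0$, and so $g'\leq g'(\infty)=1$. For $k\geq2$ it follows that $\mathcal{S}''\geq0$, and $\nu\geq0$ by (\ref{nu}).

At $T=0$, on the other hand, $\Gamma[1]=2\ln(1+\omega_{c}^{2}t^{2})$, and therefore
\[
\lim_{t\to\infty}\frac{F}{t}=-4\int_{0}^{\infty}\frac{\gamma\,\mathcal{S}(\omega)}{\gamma^{2}+\omega^{2}}\,\dd\omega<0.
\]

\textbf{Result 4.} \emph{Let $\omega_{0}=0$ and $\gamma,t>0$. If $F\geq0$, the finite-time measurement preserves the populations better than the instantaneous one ($m_{\gamma}>m_{0}$) for every $\eta>0$. If $F<0$, there is a single $\eta_{*}>0$ such that it is worse for $\eta<\eta_{*}$ and better for $\eta>\eta_{*}$. The first case holds for all $\gamma$ and $t$ when $T\geq\omega_{c}$. The second holds at $T=0$ for every $\gamma$ and all sufficiently large $t$.}

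By continuity of $F$, the second case also occurs at small positive temperatures. The conclusion of \cite{BCN13} thus has exceptions when it is stated in terms of populations. In this model they disappear when the record is used. The derivative
\[
\frac{\dd\Gamma[1]}{\dd t}=4\int_{0}^{\infty}e^{-\omega/\omega_{c}}\coth(\omega/2T)\sin\omega t\,\dd\omega
\]
is the sine transform of a positive, strictly decreasing function, so it is positive. The unmonitored error $(1-m_{0})/2$ therefore increases strictly with time. By (\ref{first}), reading the first outcome beats the instantaneous measurement for all $\gamma,t,\eta>0$ and all $T$.

\subsection{Amplitude-damping}

The interaction $\sigma_{+}b+\sigma_{-}b^{\dagger}$ corresponds to $A_{1}=\sigma_{x}$, $A_{2}=\sigma_{y}$, $B_{1}=(b+b^{\dagger})/2$ and $B_{2}=i(b-b^{\dagger})/2$. We find
\begin{equation}
C_{11}(0)=C_{22}(0)=\frac{N}{4},\qquad\chi_{11}=\chi_{22}=\frac{\mathrm{Im}\,G}{2},\qquad\chi_{21}=-\chi_{12}=\frac{\mathrm{Re}\,G}{2}.
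\end{equation}
Result 1 holds with the same constant (\ref{hOhm}). At $T=0$, $\Lambda$ is bounded. At $T>0$, the function $J(\omega)/(e^{\omega/T}-1)$ has bounded variation but does not vanish at $\omega=0$. We then have only $c(t)=O(1/t)$ and $\Lambda(t)=O(\ln(2+t))$.

\subsubsection{The z-component measurement}

The coupling is transverse. With $|+\rangle$ the excited state, $v_{+}^{2}=N-N_{T}$, $v_{-}^{2}=N_{T}$ and $\Delta=0$. Result 2 gives
\begin{equation}
p_{+}(t)=\frac{N_{T}}{N}+\left(p_{+}(0)-\frac{N_{T}}{N}\right)e^{-2Nt/\gamma}+O\left(\frac{\ln^{2}(2+t)}{\gamma}\right),
\end{equation}
with no logarithm at $T=0$. The error is small as long as $\ln t\ll\sqrt{\gamma}$, far beyond the relaxation time. In this range the population settles at $N_{T}/N$. Unlike the Boltzmann weight, this value does not depend on $\omega_{0}$.

Reading the apparatus alone gives the mean error $N/(2\gamma^{2})$. This is asymptotically optimal over all durations, in spite of the growth of $\Lambda$. To see it, repeat Sec.~IV~C with $a(\tilde{f}_{\pm})$, where $\tilde{f}_{\pm}$ is $f_{\pm}$ multiplied by a smooth function of frequency with compact support in $(0,\infty)$. Then $D(s)$ is integrable, and (\ref{witness}) becomes
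\[
\frac{|\langle\tilde{f}_{\pm},f_{\pm}\rangle|}{\gamma}\leq\|\tilde{f}_{\pm}\|\sqrt{\epsilon_{\pm}}+\tilde{K}\left(\sqrt{\frac{\epsilon_{+}+\epsilon_{-}}{\gamma}}+\frac{1}{\gamma^{2}}\right),
\]
where $\tilde{K}$ depends on $\tilde{f}_{\pm}$ but not on $t$ or $\gamma$. Letting $\gamma\to\infty$ and then $\tilde{f}_{\pm}\to f_{\pm}$ gives $\liminf\gamma^{2}(\epsilon_{+}+\epsilon_{-})\geq N$ for any choice of readings and of durations $t\geq t_{0}$.

\subsubsection{The x-component measurement}

Now $A_{1}$ is diagonal, so the coupling is not transverse. Only the displacement of $B_{2}$ enters the rates (\ref{rates}), and it vanishes because $\int_{0}^{\infty}\mathrm{Re}\,G=0$. Since $\delta=O(\gamma^{-1}\ln\gamma)$,
\begin{equation}
\langle\sigma_{x}\rangle(t)=\langle\sigma_{x}\rangle(0)\,e^{-(4\omega_{0}^{2}+N)t/\gamma}+O\left(\frac{\ln^{2}(2+t)+\ln\gamma}{\gamma}\right).
\end{equation}
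The reading (\ref{R3b}) has error $N/(4\gamma^{2})$ to leading order. By (\ref{R3c}), this is optimal among durations $t_{0}\leq t\ll1$. In this case we have not proved optimality over longer durations.

\section{Conclusions and Perspectives}

The protection of the populations found numerically in \cite{BCN13} holds, for a sufficiently strong measurement, at any coupling and temperature, for any finite number of levels, and for every spectral density allowed by Sec.~II. The populations then follow the rates (\ref{rates}) throughout their relaxation. At a given measurement strength the protection can fail, and for a degenerate qubit under phase damping we have determined exactly when it does.

The final populations understate the efficiency of the measurement. Their error grows as $t/\gamma$, whereas the apparatus can be read with an error of order $1/\gamma^{2}$ that does not grow with time. For transverse noise on a qubit, the optimal coefficient is the variance of the noise.

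Results 2 and 3 are asymptotic. Their constants have not been optimized, and they become informative when $\gamma$ exceeds the other frequencies of the problem, including $\omega_{c}$. The optimal reading also needs coherent access to the record, while keeping the first outcome costs a factor of two when $\Delta=0$. It remains open whether an adaptive detector can close this gap, and what the optimal error is for long measurements when the coupling is not transverse.

\section*{Appendix: A Test with a Tilted Apparatus}

The displacement (\ref{shift}) does not affect the rates in the cases of Sec.~V, but it appears if the apparatus is tilted. Consider phase damping and a measurement of $\sigma_{\varphi}=\cos\varphi\,\sigma_{z}+\sin\varphi\,\sigma_{x}$, with $\sin\varphi\neq0$. Then $\langle\pm|\sigma_{z}|\pm\rangle=\pm\cos\varphi$ and $|\langle-|\sigma_{z}|+\rangle|=|\sin\varphi|$. The displacements are $\bar{B}^{\pm}=\mp b_{\varphi}$, with $b_{\varphi}=2\eta\omega_{c}\cos\varphi$, and the rates are
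\[
W_{\mp\pm}=\frac{2\sin^{2}\varphi}{\gamma}\left[(\omega_{0}\mp b_{\varphi})^{2}+N\right].
\]
Here $\Lambda$ is bounded and $\chi=O(t^{-3})$, so the error in (\ref{R2}) is $O(1/\gamma)$ at all times. Within this error, $\langle\sigma_{\varphi}\rangle$ relaxes at the rate $4\gamma^{-1}(\omega_{0}^{2}+b_{\varphi}^{2}+N)\sin^{2}\varphi$ towards
\[
\langle\sigma_{\varphi}\rangle_{\infty}=\frac{2\omega_{0}b_{\varphi}}{\omega_{0}^{2}+b_{\varphi}^{2}+N}.
\]
Acting separately, the apparatus and the dephasing environment each leave an unpolarized qubit unpolarized. Together they produce a polarization that survives as $\gamma\to\infty$. Its dependence on the angle would provide a test of Eq.~(\ref{rates}).

\begin{thebibliography}{99}
\bibitem{vN} J. von Neumann, \emph{Mathematical Foundations of Quantum Mechanics} (Princeton University Press, 1955).
\bibitem{Lindblad} G. Lindblad, Commun. Math. Phys. \textbf{48}, 119 (1976).
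\bibitem{BCN11} C. A. Brasil, L. A. de Castro and R. d. J. Napolitano, arXiv:1106.4537.
\bibitem{BCN13} C. A. Brasil, L. A. de Castro and R. d. J. Napolitano, \emph{Efficient finite-time measurements under thermal regimes}, arXiv:1309.3621.
\bibitem{MS} B. Misra and E. C. G. Sudarshan, J. Math. Phys. \textbf{18}, 756 (1977).
\bibitem{KK} A. G. Kofman and G. Kurizki, Nature \textbf{405}, 546 (2000).
\bibitem{Facchi} P. Facchi, S. Tasaki, S. Pascazio, H. Nakazato, A. Tokuse and D. A. Lidar, Phys. Rev. A \textbf{71}, 022302 (2005).
\bibitem{Chaudhry} A. Z. Chaudhry, arXiv:1604.06561.
\bibitem{He} S. He, Q.-H. Chen and H. Zheng, arXiv:1702.00514.
\bibitem{CG} A. Z. Chaudhry and J. Gong, Phys. Rev. A \textbf{90}, 012101 (2014).
\bibitem{Chen} Y.-X. Chen, Y.-D. Jin and W.-L. Ma, arXiv:2608.20702.
\bibitem{Parfenyev} V. Parfenyev and S. Belan, arXiv:2611.01679.
\bibitem{Burgarth} D. Burgarth, P. Facchi, H. Nakazato, S. Pascazio and K. Yuasa, arXiv:1807.02036.
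\bibitem{Becker} S. Becker, N. Datta and R. Salzmann, arXiv:2010.04121.
\bibitem{Salzmann} R. Salzmann, arXiv:2409.06469.
\bibitem{Bauer} M. Bauer, D. Bernard and A. Tilloy, J. Phys. A \textbf{48}, 25FT02 (2015).
\bibitem{Popkov} V. Popkov, S. Essink, C. Presilla and G. Sch\"utz, arXiv:1806.10422.
\bibitem{Eternal} D. Burgarth, P. Facchi, H. Nakazato, S. Pascazio and K. Yuasa, Phys. Rev. A \textbf{103}, 032214 (2021).
\bibitem{Carlen} E. A. Carlen, D. A. Huse and J. L. Lebowitz, arXiv:2512.12825.
\bibitem{Hahn} A. Hahn, D. Burgarth and D. Lonigro, arXiv:2409.15743.
\bibitem{MM} S. Marcantoni and M. Merkli, arXiv:2411.06817.
\bibitem{NR} F. Nathan and M. S. Rudner, Phys. Rev. B \textbf{102}, 115109 (2020).
\bibitem{Agerskov} J. Agerskov and F. Nathan, arXiv:2603.04504.
\bibitem{Ikeuchi} T. Ikeuchi and T. Mori, arXiv:2604.21366.
\bibitem{Pei} J.-H. Pei and J.-F. Chen, arXiv:2611.24911.
\bibitem{Gambetta} J. Gambetta, W. A. Braff, A. Wallraff, S. M. Girvin and R. J. Schoelkopf, Phys. Rev. A \textbf{76}, 012325 (2007).
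\bibitem{DAnjou} B. D'Anjou and W. A. Coish, Phys. Rev. A \textbf{89}, 012313 (2014).
\bibitem{Bugu} S. Bugu, arXiv:2612.03896.
\bibitem{Molmer} K. M{\o}lmer, Phys. Rev. Lett. \textbf{114}, 040401 (2015).
\bibitem{Kiilerich} A. H. Kiilerich and K. M{\o}lmer, arXiv:1804.08900.
\bibitem{HBY} A. Hahn, D. Burgarth and K. Yuasa, arXiv:2112.04242.
\bibitem{TK} Y. Tanimura and R. Kubo, J. Phys. Soc. Jpn. \textbf{58}, 101 (1989).
\bibitem{AW} H. Araki and E. J. Woods, J. Math. Phys. \textbf{4}, 637 (1963).
\bibitem{Stinespring} W. F. Stinespring, Proc. Am. Math. Soc. \textbf{6}, 211 (1955).
\bibitem{Cywinski} {\L}. Cywi\'nski, R. M. Lutchyn, C. P. Nave and S. Das Sarma, Phys. Rev. B \textbf{77}, 174509 (2008).
\end{thebibliography}

\end{document}
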